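\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\de}{\mathrm{de}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}

\title{Decoupling the weights of max-linear models\\ on directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gissibl and Kl\"uppelberg characterized the recursive models among all max-linear models by a fixed point equation, and determined all directed acyclic graphs and weights that represent such a model. We give a short common proof of these results. A single induction shows that the structural equations are equivalent to a system in which every weight occurs in exactly one scalar equation. The fixed point equations, the unique minimum graph and the set of all admissible weights are read off from this system.
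\end{abstract}

\section{Introduction}\label{s1}

A directed graphical model describes the dependence between random variables by a directed acyclic graph (DAG); see e.g.\ Lauritzen \cite{L} and Pearl \cite{P}. One way to build such a model is to express each variable through its parents and a noise variable of its own. For extreme risks, where the largest contribution matters more than the sum, Gissibl and Kl\"uppelberg \cite{GK} proposed to use weighted maxima.

As in \cite{GK}, fix independent noise variables $Z_1,\dots,Z_d$ with support $\R_+=[0,\infty)$. A vector $\X=(X_1,\dots,X_d)$ is a \emph{recursive max-linear (ML) model on the DAG} $\D=(V,E)$, $V=\{1,\dots,d\}$, if
\begin{equation}\label{sem}
X_i=\bigvee_{k\in\pa(i)}c_{ki}X_k\vee\lambda_iZ_i,\qquad i\in V,
\end{equation}
with positive weights $c_{ki}$ and $\lambda_i$ (the latter is called $c_{ii}$ in \cite{GK}). We then say that $\D$ and these weights \emph{represent} $\X$. The vector $\X$ is an \emph{ML model} with \emph{ML coefficient matrix} $B=(b_{ji})\in\R_+^{d\times d}$ if
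\begin{equation}\label{ml}
X_i=\bigvee_{j=1}^d b_{ji}Z_j,\qquad i\in V.
\end{equation}

The main result of \cite{GK} says that an ML model is recursive exactly when $B$ solves a fixed point equation. It comes in two forms, for a given DAG (Theorem~4.2 there) and for an unspecified one (Theorem~5.7). It is complemented by a description of the minimum DAG and of all other representations of $\X$ (Theorems~5.3 and~5.4). The proof for a given DAG combines a path formula for $B$, a criterion for a path of maximal weight to meet a set of nodes, and a case analysis based on the transitive reduction. The other theorems need, in addition, induced submodels, an exchange argument for longest paths and the transitive closure.

We obtain all four theorems from one statement. For the matrices $B$ in question, the ML model \eqref{ml} satisfies \eqref{sem} if and only if $\lambda_i=b_{ii}$ for all $i$ and
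\begin{equation}\label{key}
b_{ki}=b_{kk}\,c_{ki}\vee\bigvee_{l\ne k,i}\frac{b_{kl}b_{li}}{b_{ll}}\qquad\text{for all }k\neq i,
\end{equation}
where $c_{ki}=0$ if $(k,i)\notin E$. Each of these equations contains a single unknown $c_{ki}$, so the system is solved by inspection. Both directions of the equivalence follow from the same induction, whose step is one computation. The proofs of the fixed point theorems use no path weights, matrix powers or graph reductions.

Later work has approached these results by tropical algebra and geometry, for which we refer to Butkovi\v{c} \cite{B}. Gissibl, Kl\"uppelberg and Lauritzen \cite[Section~4]{GKL} show by iteration that, for given weights, the fixed point equation has the Kleene star as its only solution. For the characterization and for the set of all weights they refer to \cite{GK}, as do Kl\"uppelberg and Lauritzen \cite{KL} for the latter. Am\'endola and Ferry \cite[Theorem~4.10]{AF} recover the minimum DAG, under the name weighted transitive reduction, from the facets of an associated polyhedron. The matrix form of \eqref{sem} that we start from is standard in this literature.

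The idea behind \eqref{key} also has older relatives. That a transitive closure $N$ of $C$ satisfies $N=C\vee N^2$ is classical. Discarding the entries of $N$ that are explained by $N^2$ gives the transitive reduction of Aho, Garey and Ullman \cite{AGU}, which Hashimoto \cite{H1,H2} studied for nilpotent fuzzy and Boolean matrices. Additive analogues occur in the realization of distance matrices; see Hakimi and Yau \cite{HY} and Goldman \cite{G}. Our contribution is the proof: we establish the equivalence with \eqref{key} first and directly, and the theorems of \cite{GK} then need only a few lines each. No result from the works cited is used.

The paper proceeds as follows. Section~\ref{s2} turns \eqref{sem} into a matrix equation, and Section~\ref{s3} decouples it. The two fixed point theorems are derived in Section~\ref{s4}, and the minimum DAG in Section~\ref{s5}. The appendix is a supplement on which nothing else depends. It proves a statement on arbitrary structural functions that is made without proof in \cite[Section~4]{GK}.

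\smallskip
Our notation is the following. We write $\pa(i)$ and $\de(i)$ for the parents and the descendants of $i$, where $i\notin\de(i)$. The \emph{reachability matrix} of $\D$ has $ji$-th entry $1$ if $i\in\de(j)\cup\{j\}$, and $0$ otherwise. The matrix $\sgn(B)$ arises from $B$ by replacing the positive entries by $1$, and $I$ is the identity matrix. Vectors are rows, maxima and inequalities of matrices are entrywise, an empty maximum is $0$, and random variables are identified if they agree almost surely. The product $(F\odot G)_{ji}=\bigvee_k f_{jk}g_{ki}$ is associative, distributes over $\vee$, and is carried out before $\vee$. We collect the weights in \eqref{sem} into $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ and $C=(c_{ki})$, with $c_{ki}=0$ for $(k,i)\notin E$. In particular, $C$ has zero diagonal and determines $\D$.

\section{The structural equations in matrix form}\label{s2}

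With $\Z=(Z_1,\dots,Z_d)$, equation \eqref{ml} reads $\X=\Z\odot B$. We begin by comparing coefficients.

\begin{lemma}\label{compare}
Let $\X=\Z\odot B$ be an ML model. Then $B$ is determined by $\X$, and $\X$ satisfies \eqref{sem} if and only if
\begin{equation}\label{matrix}
B=\Lambda\vee B\odot C.
\end{equation}
\end{lemma}

\begin{proof}
If $\Z\odot B=\Z\odot B'$, then by continuity $z\odot B=z\odot B'$ for all $z$ in the support $\R_+^d$ of $\Z$. The unit vectors give $B=B'$. Now \eqref{sem} says that $\X=\Z\odot\Lambda\vee\X\odot C$, that is, $\Z\odot B=\Z\odot(\Lambda\vee B\odot C)$.
\end{proof}

The max-linearity of recursive models \cite[Theorem~2.2]{GK} follows at once. We shall need it only in Section~\ref{s5}.

\begin{proposition}\label{paths}
A recursive ML model on $\D$ is an ML model. Its coefficient $b_{ji}$ is $\lambda_j$ times the largest product of edge weights along a path from $j$ to $i$, where the path of length zero has product $1$. In particular, $\sgn(B)$ is the reachability matrix of $\D$.
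\end{proposition}

\begin{proof}
Define $B$ as stated. Sorting the paths of positive length by their last edge gives \eqref{matrix}, so $\Z\odot B$ solves \eqref{sem}. There is no other solution, because \eqref{sem} determines the components one after another.
\end{proof}

\begin{remark}
In Sections~\ref{s2}--\ref{s5} the assumption on the noise serves only to make $B$ a function of $\X$. For arbitrary non-negative noise one takes, as in \cite{GK}, the path formula as the definition of the coefficient matrix of a recursive model. This is again equivalent to \eqref{matrix}, which determines the columns of $B$ one after another. With this reading the results of these sections hold without any assumption on the distribution of $\Z$.
\end{remark}

\section{Decoupling the weights}\label{s3}

We call $B\in\R_+^{d\times d}$ \emph{triangular} if its diagonal is positive and it is upper triangular after a relabelling of the nodes. This holds whenever $\sgn(B)$ is the reachability matrix of a DAG. As nothing depends on the labels, we take such a $B$ to be upper triangular. We define $A$, $N=(n_{ki})$ and $M=(m_{ki})$ by
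\begin{equation}\label{ANM}
A=\diag(b_{11},\dots,b_{dd}),\qquad
n_{ki}=\frac{b_{ki}}{b_{kk}}\ \ (k\ne i),\quad n_{ii}=0,\qquad M=N\odot N.
\end{equation}
Thus $B=A\odot(I\vee N)$, and $N$ and $M$ are strictly upper triangular. The smallest instructive case shows what is going to happen.

\begin{example}[Four nodes]\label{ex}
For $d=4$ and $A=I$, the equations in \eqref{matrix} include
\[
n_{34}=c_{34},\qquad n_{24}=c_{24}\vee n_{23}c_{34},\qquad n_{14}=c_{14}\vee n_{12}c_{24}\vee n_{13}c_{34}.
\]
The last one involves three weights. However, \eqref{matrix} also gives $n_{12}n_{23}\le n_{13}$, whence
\[
m_{14}=n_{12}n_{24}\vee n_{13}n_{34}=n_{12}c_{24}\vee(n_{12}n_{23}\vee n_{13})c_{34}=n_{12}c_{24}\vee n_{13}c_{34}.
\]
So the last equation may be replaced by $n_{14}=c_{14}\vee m_{14}$, which involves only one.
\end{example}

The same computation works in every dimension.

\begin{lemma}\label{decouple}
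Let $N,C\in\R_+^{d\times d}$, with $N$ strictly upper triangular. Then the equations
\[
\mathrm{(L)}\quad N=C\vee N\odot C\qquad\text{and}\qquad\mathrm{(Q)}\quad N=C\vee N\odot N
\]
are equivalent, and each implies $N\odot N=N\odot C$.
\end{lemma}

\begin{proof}
Assume that one of the two equations holds. Then $C\le N$, so $C$ is strictly upper triangular as well. It suffices to show that $(N\odot N)_{ji}=(N\odot C)_{ji}$ for all $j,i$, and we use induction on $i-j$. For $i-j\le1$ both sides vanish. Let $i-j\geq 2$. At entries with a smaller difference the right-hand sides of (L) and (Q) agree by the induction hypothesis, so \emph{both} equations hold there. Using (L) at the entries $(l,i)$ and then (Q) at the entries $(j,k)$, we get
\begin{align*}
\bigvee_{j<l<i}n_{jl}n_{li}
&=\bigvee_{j<l<i}n_{jl}\Big(c_{li}\vee\bigvee_{l<k<i}n_{lk}c_{ki}\Big)\\
&=\bigvee_{j<k<i}\Big(n_{jk}\vee\bigvee_{j<l<k}n_{jl}n_{lk}\Big)c_{ki}
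=\bigvee_{j<k<i}n_{jk}c_{ki}.\qedhere
\end{align*}
\end{proof}

This yields \eqref{key}. The DAG in the next result is arbitrary; no relation to $B$ is assumed.

\begin{theorem}\label{main}
Let $\X=\Z\odot B$ with $B$ triangular. A DAG with weights $\Lambda,C$ represents $\X$ if and only if
\begin{equation}\label{decoupled}
\Lambda=A\qquad\text{and}\qquad N=C\vee M.
\end{equation}
\end{theorem}

\begin{proof}
We divide the $j$-th row of \eqref{matrix} by $b_{jj}$ for every $j$. By Lemma~\ref{compare}, $\X$ satisfies \eqref{sem} if and only if
\begin{equation}\label{scaled}
I\vee N=(A^{-1}\Lambda)\vee C\vee N\odot C.
\end{equation}
Since $C$ has zero diagonal, each of \eqref{decoupled} and \eqref{scaled} implies $C\le N$, so we may assume this. Then $C\vee N\odot C$ has zero diagonal, and \eqref{scaled} splits into $\Lambda=A$ and (L). By Lemma~\ref{decouple}, (L) is equivalent to $N=C\vee M$.
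\end{proof}

\section{ML coefficients of recursive ML models}\label{s4}

We first consider a given DAG. The following is Theorem~4.2 of \cite{GK}.

\begin{theorem}\label{given}
Let $\D$ be a DAG, and let $\X=\Z\odot B$, where $\sgn(B)$ is the reachability matrix of $\D$. Let $A_0$ have $ki$-th entry $b_{ki}/b_{kk}$ for $k\in\pa(i)$, and $0$ otherwise. Then $\X$ is a recursive ML model on $\D$ if and only if
\begin{equation}\label{fpe}
B=A\vee B\odot A_0,
\end{equation}
and then
\begin{equation}\label{canonical}
X_i=\bigvee_{k\in\pa(i)}\frac{b_{ki}}{b_{kk}}X_k\vee b_{ii}Z_i,\qquad i\in V.
\end{equation}
\end{theorem}

\begin{proof}
The matrix $A_0$ is positive exactly on the edges of $\D$, so $A,A_0$ are weights on $\D$. By Lemma~\ref{compare}, \eqref{fpe} is equivalent to \eqref{canonical}, that is, to these weights representing $\X$. This proves sufficiency.

Conversely, let any weights $\Lambda,C$ on $\D$ represent $\X$. Theorem~\ref{main} gives $N=C\vee M$. As $C$ vanishes off the edges of $\D$, we have $C\le A_0\le N$, and therefore
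\begin{equation}\label{A0}
N=A_0\vee M.
\end{equation}
By Theorem~\ref{main} again, the weights $A,A_0$ represent $\X$.
\end{proof}

Next we leave the DAG unspecified. This gives Theorem~5.7 of \cite{GK}, where $N$ is denoted by $A_0^{\mathrm{tc}}$ and $\sgn(B)$ is assumed to be a reachability matrix.

\begin{theorem}\label{some}
Let $\X=\Z\odot B$ with $B$ triangular, and put $B_0=(b_{ki}/b_{kk})=I\vee N$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\X$ is a recursive ML model on some DAG;
\item[(b)] $M\le N$;
\item[(c)] $B=B\odot B_0$;
\item[(d)] $B=A\vee B\odot N$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N=C\vee M$ has a solution $C$, then $M\le N$. If $M\le N$, then $C=N$ is a solution, and it is the matrix of edge weights of a DAG. So (a) and (b) are equivalent by Theorem~\ref{main}. Since $B=A\odot(I\vee N)$, the right-hand sides of (c) and (d) both equal $A\odot(I\vee N\vee M)$. This is $B$ if and only if $M\le N$.
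\end{proof}

\section{The minimum DAG of a recursive ML model}\label{s5}

Now let $\X$ be a recursive ML model with ML coefficient matrix $B$. By Proposition~\ref{paths}, $B$ is triangular, and by Theorem~\ref{some}, $M\le N$. It remains to see where this inequality is strict.

\begin{definition}
The \emph{minimum ML DAG} of $\X$ is $\D^B=(V,E^B)$, where
\[
E^B=\{(k,i):n_{ki}>m_{ki}\}=\Big\{(k,i):k\ne i,\ b_{ki}>\bigvee_{l\ne k,i}\frac{b_{kl}b_{li}}{b_{ll}}\Big\}.
\]
\end{definition}

Parts (a) and (b) below are Theorem~5.4 of \cite{GK}. There $\D^B$ is defined by the formula in (c), and the agreement of the two definitions is Theorem~5.3.

\begin{theorem}\label{minimum}
Let $\X$ be a recursive ML model with ML coefficient matrix $B$.
\begin{enumerate}
\item[(a)] The DAG $\D^B$ represents $\X$ and is contained in every DAG that does so. Hence it is the unique such DAG with the fewest edges. Its weights are necessarily $\lambda_i=b_{ii}$ and $c_{ki}=b_{ki}/b_{kk}$.
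\item[(b)] A DAG $\D=(V,E)$ can represent $\X$ if and only if it contains $\D^B$ and has the same reachability matrix as $\D^B$. The weights with which it does so are exactly those satisfying
\[
\lambda_i=b_{ii},\qquad c_{ki}=\frac{b_{ki}}{b_{kk}}\ \text{ on }E^B,\qquad c_{ki}\in\Big(0,\frac{b_{ki}}{b_{kk}}\Big]\ \text{ on }E\setminus E^B.
\]
\item[(c)] If $\D=(V,E)$ represents $\X$, then, with parents and descendants taken in $\D$,
\[
E^B=\Big\{(k,i)\in E:b_{ki}>\bigvee_{l\in\de(k)\cap\pa(i)}\frac{b_{kl}b_{li}}{b_{ll}}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We solve the scalar equations $n_{ki}=c_{ki}\vee m_{ki}$ of Theorem~\ref{main}. Since $m_{ki}\le n_{ki}$, the representations of $\X$ are given precisely by $\Lambda=A$ and
\begin{equation}\label{box}
c_{ki}=n_{ki}\ \text{ for }(k,i)\in E^B,\qquad 0\le c_{ki}\le n_{ki}\ \text{ for }(k,i)\notin E^B.
\end{equation}

(a) In \eqref{box} the entries on $E^B$ are prescribed and positive, and all others may be taken to be zero.

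(b) By Proposition~\ref{paths}, every DAG representing $\X$, including $\D^B$, has reachability matrix $\sgn(B)$. With (a) this shows that the conditions on $\D$ are necessary. If they hold, then $n_{ki}>0$ on $E$, so the listed weights exist. By \eqref{box} they are exactly the weights on $\D$ that represent $\X$.

(c) By \eqref{A0} and Lemma~\ref{decouple} we have $M=N\odot A_0$, that is, $m_{ki}=\bigvee_{l\in\de(k)\cap\pa(i)}n_{kl}n_{li}$. The formula follows on multiplying by $b_{kk}$, since $E^B\subseteq E$.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex}]
Let $n_{12}=n_{23}=n_{34}=n_{24}=1$ and $n_{13}=n_{14}=2$. The positive entries of $M$ are $m_{13}=m_{24}=1$ and $m_{14}=2$. Hence $M\le N$, the model is recursive, and $E^B=\{(1,2),(2,3),(3,4),(1,3)\}$. The weights $c_{24}\in[0,1]$ and $c_{14}\in[0,2]$ can be chosen freely, so exactly four DAGs represent the model.
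\end{example}

\appendix
\section{Arbitrary structural functions}

Equation \eqref{fpe} remains necessary if no particular form is imposed on the structural equations. This proves the statement at the beginning of \cite[Section~4]{GK}, under the standing hypothesis of that section.

\begin{proposition}
Let $\D$ and $\X$ be as in Theorem~\ref{given}. If $X_i=f_i(\X_{\pa(i)},Z_i)$ for all $i\in V$ with measurable functions $f_i$, then \eqref{fpe} holds, and $\X$ is a recursive ML model on $\D$.
\end{proposition}

\begin{proof}
We first show that, for $j\ne i$, $t\ge0$ and $x=z\odot B$ with $z\in\R_+^d$,
\begin{equation}\label{test}
tb_{jk}\le x_k\ \text{ for all }k\in\pa(i)\quad\Longrightarrow\quad tb_{ji}\le x_i.
\end{equation}
Suppose not. After decreasing $t$ slightly, we still have $tb_{ji}>x_i$, and $tb_{jk}<x_k$ for every parent $k$ with $b_{jk}>0$. Let $T$ be a copy of $Z_j$, independent of $\Z$. By continuity and full support, the event
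\[
\{Tb_{ji}>X_i\text{ and }Tb_{jk}\le X_k\text{ for all }k\in\pa(i)\}
\]
has positive probability. On this event $T>Z_j$, and replacing $Z_j$ by $T$ increases $X_i$ but changes neither $\X_{\pa(i)}$ nor $Z_i$. This is impossible, because the replacement preserves the distribution of $\Z$, so that $X_i=f_i(\X_{\pa(i)},Z_i)$ holds almost surely both before and after it.

Put $g_{ji}=b_{ji}/b_{jj}$ and $g_j=(g_{j1},\dots,g_{jd})$. After rescaling, \eqref{test} holds with $g$ in place of $b$, for every max-linear combination $x$ of $g_1,\dots,g_d$. We claim that $g_{jk}g_{ki}\le g_{ji}$ for all $j,k$, and use induction on $i$. The case $k=i$ is trivial. For $k\ne i$ the induction hypothesis gives $g_{jk}g_{kl}\le g_{jl}$ for all $l\in\pa(i)$. The claim follows from \eqref{test} for row $k$, with $t=g_{jk}$ and $x=g_j$.

Finally, for $j\ne i$ apply \eqref{test} with $t=1$ and $x=\bigvee_{k\in\pa(i)}g_{jk}\,g_k$. This gives $g_{ji}\le\bigvee_{k\in\pa(i)}g_{jk}g_{ki}$, and equality holds by the claim. Multiplying by $b_{jj}$ yields \eqref{fpe} off the diagonal. On the diagonal \eqref{fpe} holds because $b_{ik}=0$ for $k\in\pa(i)$.
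\end{proof}

\end{document}
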